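\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\begin{document}

\begin{center}
{\large\bf C$\nu$B absorption line with thermal motion and regeneration to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An MeV scalar coupled to neutrinos produces absorption lines in the IceCube spectrum through resonant scattering on the cosmic neutrino background.
The known analytic solution with regeneration takes the relic neutrinos at rest, and their thermal motion has been combined with regeneration only numerically.
In this paper, we give the line shape in closed form with both effects, for three neutrinos in the expanding universe, together with a proven pointwise error bound.
For the diffuse flux and non-relativistic relics, the error is $O(T_\nu^2/m_\nu^2)$ with a constant independent of the overall coupling.
By comparison, the width neglected for relics at rest is of order $(T_\nu/m_\nu)\ln\tau$ at optical depth $\tau$.
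We also show that one combination of the observed and unabsorbed spectra grows monotonically with the coupling and with the source distances.
For a saturated line we use it to read off the redshift distribution of the sources, and we obtain a sharp limit on the depth of the gap.
\end{abstract}

\section{Introduction}

IceCube has measured the astrophysical neutrino flux from a few TeV to the PeV range~\cite{IC14}, and now finds evidence that it departs from a single power law~\cite{IC25}.
Neutrinos of these energies cross the cosmic neutrino background (C$\nu$B) over cosmological distances.
A new neutrino interaction can therefore distort their spectrum~\cite{NB,IM,BHM}, much as the $Z$ resonance would at far higher energies~\cite{Weiler}.

Ibe and Kaneta~\cite{IK} proposed that the deficit between 500\,TeV and 1\,PeV is an absorption line due to an MeV resonance.
They pointed out that such a line carries information on the neutrino masses and on the distances to the sources.
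Their calculation includes the thermal motion of the relics, but omits the redshift and the neutrinos regenerated in the decay of the resonance.
The line is not established: a recent fit prefers it by only $\Delta\chi^2\simeq4.5$~\cite{Ge}.

Later work has followed two routes.
Creque-Sarbinowski, Hyde and Kamionkowski~\cite{CHK} solved the transport equation analytically, with redshift and regeneration, for a zero-width resonance and relics at rest.
Finite widths~\cite{EPBB}, relativistic relics~\cite{WXZ,MWXZ} and thermal relics of general mass~\cite{Ge,BPDA} have been treated numerically.
The obstacle to an analytic solution is that a broadened line reabsorbs its own decay products.
The broadening is also larger than one might expect, because an opaque line absorbs on the exponential tail of the relic distribution.

In this paper, we sum this cascade in closed form and bound the error.
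The spectrum is given in Eqs.~(\ref{eq:psi})--(\ref{eq:Qnext}).
Its error obeys Eq.~(\ref{eq:boundA}) for any line profile, and Eq.~(\ref{eq:boundB}) for thermal lines of any optical depth.
We then discuss what the line tells us about masses and distances.
The method borrows from the slowing down of neutrons in hydrogen~\cite{Bethe,WW}, which is solvable because the energy after a collision is uniformly distributed.
The same kernel is familiar from binary fragmentation~\cite{ZM}.
What has to be controlled here, in addition, is the motion of the line through the spectrum as the universe expands.

\section{Resonant absorption and regeneration}

Let us consider a scalar $s$ of mass $M_s$ coupled to the Majorana mass eigenstates,
\begin{equation}
{\cal L}=-\tfrac12 g_{ij}\,s\,\nu_i\nu_j+{\rm h.c.}
\end{equation}
We keep the $s$-channel process, and assume that $s$ decays promptly and only into neutrinos.
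The other channels are of order $g^4$.
For $M_s=5$\,MeV they are unimportant at $g\sim0.01$ but matter at $g\sim0.1$~\cite{EPBB}.
As usual, the C$\nu$B is homogeneous and the mass eigenstates propagate incoherently.

For a narrow resonance the cross section is $\pi|g_{ij}|^2\delta(\hat s-M_s^2)$, with one helicity state counted per relic species.
Here $\hat s\simeq2E(\epsilon_j-p\cos\theta)$ and $\epsilon_j=(p^2+m_j^2)^{1/2}$.
Integrating over $\theta$ with the flux factor $1-p\cos\theta/\epsilon_j$ gives the standard thermal rate of $\nu_i$ on the relic $\nu_j$ (see \cite{BMQ,LSY} for the $Z$ resonance),
\begin{equation}
\Gamma_{ij}=\frac{|g_{ij}|^2M_s^2}{16\pi E^2}\int_{p_j}^\infty\frac{p\,dp}{\epsilon_j\,(e^{p/T_\nu}+1)}\ ,
\qquad p_j=m_j|\sinh y_j|\ ,
\label{eq:rate}
\end{equation}
where $y_j=\ln(E/E_j)$ and $E_j=M_s^2/2m_j$.
Dropping the index $j$ on $y$, we define $w=T_\nu(z)/m_j$ and $\xi=\sinh y/w$. Then
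\begin{equation}
\frac{\Gamma_{ij}}{H}=\frac{\tau_{ij}}{w}\,e^{-2y}\varphi_w(\xi)\ ,\qquad
\varphi_w(\xi)=\frac{1}{3\zeta(3)}\int_{|\xi|}^\infty\frac{u\,du}{(e^u+1)\sqrt{1+w^2u^2}}\ ,
\label{eq:profile}
\end{equation}
\begin{equation}
\tau_{ij}(z)=\frac{\pi|g_{ij}|^2n_\nu(z)}{M_s^2H(z)}\simeq9.4\times10^8\,|g_{ij}|^2\left(\frac{\rm MeV}{M_s}\right)^2\frac{(1+z)^3H_0}{H(z)}\ .
\end{equation}
We have used $n_\nu(0)=56\,{\rm cm^{-3}}$ and $H_0=67.4$\,km/s/Mpc.
The profile $\varphi\equiv\varphi_0$ has unit area, and we write $G(\xi)=\int_\xi^\infty\varphi\,d\xi'$.

We use the time $\ell=-\ln(1+z)$ and the logarithm $x$ of the comoving energy, so that a free neutrino stays at fixed $x$.
Let $\rho_i(x,\ell)$ be the comoving energy per unit $x$ in $\nu_i+\bar\nu_i$, normalized so that $\rho_i(x,0)=E^2\Phi_i(E)$ is the observed flux.
Each absorption at energy $E'$ yields two neutrinos distributed uniformly on $(0,E')$.
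They carry a fraction $2e^{-2(x'-x)}dx$ of the parent energy into $dx$.
A daughter is a $\nu_i$ with probability $b_i=\sum_k|g_{ik}|^2/\sum_{kl}|g_{kl}|^2$.
With $\kappa_i=\sum_j\Gamma_{ij}/H$, the transport equation is therefore
\begin{equation}
\partial_\ell\rho_i=Q_i-\kappa_i\rho_i+2b_iJ\ ,\qquad
J(x,\ell)=\int_x^\infty dx'\,e^{-2(x'-x)}\sum_k\kappa_k\rho_k(x',\ell)\ .
\label{eq:transport}
\end{equation}
The emissivity $Q_i\ge0$ is taken to vanish beyond a redshift $z_s$ and above an arbitrarily high energy $x_{\max}$.
In the rest of this section and in Sec.~3.2, $\kappa_i\ge0$ can be any bounded function.
In particular, it may include the Breit--Wigner width.

It is convenient to integrate Eq.~(\ref{eq:transport}) over time. We define
\begin{equation}
\rho_i^0=\int^\ell Q_i\,d\ell'\ ,\qquad C=\int^\ell J\,d\ell'\ ,\qquad A=\int^\ell\sum_i\kappa_i\rho_i\,d\ell'\ .
\end{equation}
These are the unabsorbed spectrum, the energy that has been scattered from above $x$ to below it, and the energy absorbed per unit $x$.
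In neutron transport, $C$ and $A$ correspond to the slowing-down density and the collision density.
A density without an index is summed over $i$.
Eq.~(\ref{eq:transport}) gives $\rho=\rho^0-A+2C$ and $-\partial_xC+2C=A$, so that
\begin{equation}
C=\int_x^\infty(\rho^0-\rho)\,dx'\ ,\qquad A=\rho^0-\rho+2C\ .
\label{eq:observable}
\end{equation}
Both are thus fixed today by the data once the unabsorbed spectrum is known, for example by extrapolation from above the lines.

Let $t_i(\ell',\ell)=\exp(-\int_{\ell'}^\ell\kappa_i)$ be the transmission at fixed $x$, and define
\begin{equation}
({\cal A}_iu)(x,\ell)=\int^\ell d\ell'\,\kappa_i(x,\ell')\,t_i(\ell',\ell)\,u(x,\ell')\ ,\qquad{\cal A}=\sum_ib_i{\cal A}_i\ .
\end{equation}
These operators have non-negative kernels of total weight at most one.
Solving Eq.~(\ref{eq:transport}) at fixed $x$, we obtain
\begin{equation}
\rho_i=(1-{\cal A}_i)(\rho_i^0+2b_iC)\ ,\qquad
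{\cal D}C=\sum_i{\cal A}_i\rho_i^0\ ,\qquad {\cal D}\equiv-\partial_x+2-2{\cal A}\ .
\label{eq:exact}
\end{equation}

The operator ${\cal D}$ obeys a comparison principle: {\it if a bounded function $u$ satisfies $u\ge0$ at $x_{\max}$ and ${\cal D}u\ge0$ on $x_0\le x\le x_{\max}$, then $u\ge0$ there.}
To see this, write
\begin{equation}
u(x)=e^{-2(x_{\max}-x)}u(x_{\max})+\int_x^{x_{\max}}dx'\,e^{-2(x'-x)}({\cal D}u+2{\cal A}u)
\end{equation}
and iterate.
Every term is non-negative, and the remainder after $N$ steps is at most $\sup|u|\,[2(x_{\max}-x_0)]^N/N!$.

As a first consequence, {\it at fixed $b_i$, both $C(E)$ and $A(E)$ are non-decreasing in the rates $\kappa_i$ and in the functions $\rho_i^0(x,\ell)$.}
For $\rho_i^0$ this follows at once from Eq.~(\ref{eq:exact}) and $A=\sum_i{\cal A}_iu_i$, where $u_i=\rho_i^0+2b_iC$.
For the rates, note that $u_i$ is non-decreasing in $\ell$, so that ${\cal A}_iu_i=u_i-\int^\ell t_i\,du_i$ grows with $\kappa_i$.
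If $\kappa_i'\ge\kappa_i$, then ${\cal D}'(C'-C)=\sum_i({\cal A}_i'-{\cal A}_i)u_i\ge0$.
Hence $C'\ge C$, and then $A'\ge A$.

At a fixed unabsorbed spectrum today, a larger $\rho_i^0(x,\ell)$ means more distant sources.
A stronger coupling and more distant sources therefore both raise $A$ at every energy.
The flux itself has no such ordering, since it falls in the dip and rises in the pile-up below it.

\section{Line shape in closed form}

\subsection{The spectrum and its accuracy}

Let us divide the physical energy axis into cells $n=1,\dots,N$, counted from the top, with typically one line in each.
Both redshift and scattering lower the energy, so a cell is never re-entered.
Let $\kappa_i^{(n)}$ equal $\kappa_i$ in the $n$-th cell and zero elsewhere, and let $t_i^{(n)}$ be the corresponding transmission.
The probability of not scattering in this cell between $\ell$ and today is $S_i^{(n)}(x,\ell)=t_i^{(n)}(\ell,0)$.
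Its average over daughters is $S^{(n)}=\sum_ib_iS_i^{(n)}$.

We make a single approximation: a daughter that is going to scatter again in the cell of its parent does so at once.
Whether it scatters again is still decided by the exact probability $1-S^{(n)}$.
Starting from $Q_i^{(1)}=Q_i$, the cascade then sums to
\begin{align}
\psi_i^{(n)}(x,\ell)&=\int^\ell d\ell'\,Q_i^{(n)}(x,\ell')\,t_i^{(n)}(\ell',\ell)\ ,\label{eq:psi}\\
J^{(n)}(x,\ell)&=\int_x^\infty dx'\sum_k\kappa_k^{(n)}\psi_k^{(n)}(x',\ell)\,
\exp\left[-2\int_x^{x'}du\,S^{(n)}(u,\ell)\right],\label{eq:Jn}\\
Q_i^{(n+1)}&=S_i^{(n)}\left(Q_i^{(n)}+2b_iJ^{(n)}\right),\qquad
\tilde\rho_i(x)=\int^0d\ell\,Q_i^{(N+1)}(x,\ell)\ .\label{eq:Qnext}
\end{align}
The spectrum $\tilde\rho_i$ involves only integrals of known functions.
The exponential in Eq.~(\ref{eq:Jn}) is the analogue of the resonance escape probability in hydrogen~\cite{WW}, and contains any number of rescatterings.

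The error is controlled by the energy that has been rescattered too early,
\begin{equation}
R^{(n)}=\sum_i\left(1-S_i^{(n)}\right)\chi_i^{(n)}\ ,\qquad
\chi_i^{(n)}=2b_i\int^\ell d\ell'\,J^{(n)}(x,\ell')\,t_i^{(n)}(\ell',\ell)\ .
\label{eq:R}
\end{equation}
This is non-negative and vanishes outside the $n$-th cell.
Our results are the following two bounds.

\medskip
\noindent{\bf (A) Any profile.}
{\it For each cell choose a coordinate $\xi_n(x,\ell)$ with $\partial_x\xi_n>0$ and $\partial_\ell\xi_n\le0$.
Let $\eta_n(\xi)$ be the supremum of $R^{(n)}/\partial_x\xi_n$ over the points with $\xi_n=\xi$ and $x\ge x_0$.
Then the exact solution of Eq.~(\ref{eq:transport}) satisfies}
\begin{equation}
|\rho_i(x_0,0)-\tilde\rho_i(x_0)|\le2b_i\sum_n\int d\xi\,\eta_n(\xi)\ .
\label{eq:boundA}
\end{equation}

\noindent{\bf (B) Thermal lines.}
{\it Let the rate be Eq.~(\ref{eq:rate}), with three distinct masses, $\bar w\equiv T_\nu(z_s)/\min_jm_j\le1$, and no vanishing $g_{ij}$.
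Let $\sum_iQ_i\le Q_{\max}$ for $x\ge x_0$.
Take the $j$-th cell to be the energies at which $p_j$ is the smallest of the three thresholds.
Cut off the rate at $|y_j|=Y$ on the outer sides of the outermost lines, with $Y$ such that every cell lies within $|y_j|\le Y$. Then}
\begin{equation}
\sum_i|\rho_i(x_0,0)-\tilde\rho_i(x_0)|\le K\,\bar w^2\,Q_{\max}\ .
\label{eq:boundB}
\end{equation}
{\it In a given cosmology, $K$ depends only on $Y$, $z_s$ and the ratios of the masses and of the couplings.
It is independent of $\bar w$ and of the overall size of the coupling.}
\medskip

The condition on $g_{ij}$ holds for the commonly studied coupling to $\nu_\tau$.
The rate removed by the cut has an optical depth of order $\tau_{ij}e^{-\sinh Y/\bar w}$, up to powers.
It can be restored as two more cells, whose $R^{(n)}$ is quadratic in this depth.

For zero-width lines and relics at rest, all daughters are born below the line that produced them.
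Then $R^{(n)}=0$ and the formula is exact, which is the case solved in Ref.~\cite{CHK}.
If the lightest neutrino is relativistic, (B) does not apply to its line, but (A) does.
For cells of width $\delta$ in $\ln E$, the choice $\xi_n=x-\ell$ gives $\eta_n\le2\delta\sup J^{(n)}$ on an interval of length $\delta$.
The total error is then at most $4\delta^2\sum_n\sup J^{(n)}$.

\subsection{Derivation of the general bound}

Let $\tilde J=\sum_nJ^{(n)}$, $\tilde C=\int^\ell\tilde J\,d\ell'$ and $R=\sum_nR^{(n)}$, and define
\begin{equation}
\hat\rho_i=\int^\ell d\ell'\,(Q_i+2b_i\tilde J)\,t_i(\ell',\ell)=(1-{\cal A}_i)(\rho_i^0+2b_i\tilde C)\ .
\label{eq:hat}
\end{equation}
The function $J^{(n)}$ vanishes above the $n$-th cell, and a trajectory in that cell has already left all higher cells.
Iterating Eq.~(\ref{eq:Qnext}) therefore shows that $\hat\rho_i(x,0)=\tilde\rho_i(x)$, and that $\hat\rho_i=\psi_i^{(n)}+\chi_i^{(n)}$ inside the $n$-th cell.

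We now differentiate Eqs.~(\ref{eq:Jn}) and (\ref{eq:R}), using $\partial_\ell S_i^{(n)}=\kappa_i^{(n)}S_i^{(n)}$:
\begin{align}
(-\partial_x+2)J^{(n)}&=\sum_i\kappa_i^{(n)}\psi_i^{(n)}+2(1-S^{(n)})J^{(n)}\ ,\\
\partial_\ell R^{(n)}&=2(1-S^{(n)})J^{(n)}-\sum_i\kappa_i^{(n)}\chi_i^{(n)}\ .
\end{align}
Summing over $n$ gives $(-\partial_x+2)\tilde J=\sum_i\kappa_i\hat\rho_i+\partial_\ell R$.
We integrate this over time, use $\int^\ell\kappa_i\hat\rho_i\,d\ell'={\cal A}_i(\rho_i^0+2b_i\tilde C)$, and subtract Eq.~(\ref{eq:exact}).
The result is
\begin{equation}
{\cal D}(\tilde C-C)=R\ .
\end{equation}
By the comparison principle, $\tilde C\ge C$.

For an upper bound, consider
\begin{equation}
U(x,\ell)=\sum_n\int_{\xi_n(x,\ell)}^\infty d\xi\,\eta_n(\xi)\ .
\end{equation}
This is non-negative and non-decreasing in $\ell$, so ${\cal A}U\le U$.
Hence, for $x\ge x_0$,
\begin{equation}
{\cal D}U\ge-\partial_xU=\sum_n\eta_n(\xi_n)\,\partial_x\xi_n\ge R\ .
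\end{equation}
The comparison principle gives $0\le\tilde C-C\le U$ at all times.
Finally, Eqs.~(\ref{eq:exact}) and (\ref{eq:hat}) give $\hat\rho_i-\rho_i=2b_i(1-{\cal A}_i)(\tilde C-C)$.
Both $\tilde C-C$ and ${\cal A}_i(\tilde C-C)$ lie between zero and $\sum_n\int\eta_n\,d\xi$, which proves Eq.~(\ref{eq:boundA}).

\subsection{Derivation of the thermal bound}

We treat one cell and drop its label.
As the coordinate we take $\xi=\sinh y/w$, for which
\begin{equation}
\partial_x\xi=\frac{\cosh y}{w}\ ,\qquad\partial_\ell\xi=-\frac{e^{-y}}{w}\ .
\label{eq:jac}
\end{equation}
Let $k_i=\kappa_i/|\partial_\ell\xi|$ be the optical depth per unit $\xi$ along a trajectory.
By Eq.~(\ref{eq:profile}), the line $j$ of this cell contributes $\tau_{ij}e^{-y}\varphi_w(\xi)$ to $k_i$.
For $|y|\le Y$ and $w\le1$, the ratio $\varphi_w/\varphi$ lies between one and a positive constant depending only on $Y$.
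Another line $j'$ has a higher threshold in this cell, so Eq.~(\ref{eq:rate}) gives $\Gamma_{ij'}\le|g_{ij'}/g_{ij}|^2\max(1,m_j/m_{j'})\,\Gamma_{ij}$.
Throughout the cell and for $z\le z_s$ we thus have
\begin{equation}
\bar\tau\,\varphi(\xi)\le k_i\le r\,\bar\tau\,\varphi(\xi)\ .
\label{eq:kbound}
\end{equation}
Here $\bar\tau\propto g^2$, while $r\ge1$ depends only on the parameters allowed in $K$.

We need two properties of the profile.
The function $u/(e^u+1)$ is log-concave for $u>0$.
Tail integrals of log-concave functions are log-concave, and a log-concave density has an increasing hazard rate~\cite{BB}.
Since $\varphi$ is even with $\varphi'(0)=0$, it is log-concave on the whole line and $\varphi/G$ increases.
Also, $-\varphi'/\varphi$ increases to its limit of one. Therefore
\begin{equation}
|\varphi'|\le\varphi\ ,\qquad\varphi\ge h\min(G,1-G)\ ,\qquad h=2\varphi(0)=\frac{\pi^2}{18\zeta(3)}\simeq0.456\ .
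\label{eq:cheeger}
\end{equation}

Let $P$ be the smallest constant such that, at all times and for $x\ge x_0$,
\begin{equation}
\int_\xi^\infty d\xi'\sum_ik_i\psi_i\le P\left(1-e^{-r\bar\tau G(\xi)}\right),
\label{eq:P}
\end{equation}
where the integral is taken at fixed $\ell$.
Physically, $P$ measures the energy that the line absorbs per $e$-fold of expansion.
We first bound the error in terms of $P$, and then bound $P$.

Dropping the exponential in Eq.~(\ref{eq:Jn}) and using Eq.~(\ref{eq:jac}), we find $J\le e^{-y}P(1-e^{-r\bar\tau G})$ inside the cell.
Along a trajectory, $d\ell=we^y|d\xi|$, so the factor $e^{-y}$ cancels in Eq.~(\ref{eq:R}).
Together with $1/\partial_x\xi\le\bar w$ and Eq.~(\ref{eq:kbound}), this gives
\begin{equation}
\int d\xi\,\eta\le2\bar w^2P\,I\ ,\qquad
I=\iint_{\xi<\xi'}d\xi\,d\xi'\,(1-e^{-r\alpha})\,e^{-(\beta-\alpha)}\,(1-e^{-r(\bar\tau-\beta)})\ ,
\label{eq:I}
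\end{equation}
where $\alpha=\bar\tau G(\xi')$ and $\beta=\bar\tau G(\xi)$.
By Eq.~(\ref{eq:cheeger}), $|d\xi|\le d\beta/[h\min(\beta,\bar\tau-\beta)]$, and similarly for $\xi'$.
The region $\alpha<\beta<\bar\tau/2$ then contributes at most $D(r)/h^2$, where
\begin{equation}
D(r)=\int_0^\infty\frac{d\alpha}{\alpha}(1-e^{-r\alpha})\int_\alpha^\infty\frac{d\beta}{\beta}\,e^{-(\beta-\alpha)}
=\int_0^\infty\frac{\ln(1+r/v)}{1+v}\,dv=\frac{\pi^2}{6}-{\rm Li}_2(1-r)\ .
\end{equation}
The region $\bar\tau/2<\alpha<\beta$ obeys the same bound by reflection.
The remaining region contributes at most $h^{-2}$ times the square of
\begin{equation}
\int_0^{\bar\tau/2}\frac{1-e^{-r\alpha}}{\alpha}\,e^{-(\bar\tau/2-\alpha)}d\alpha
\le\int_0^\infty\frac{1-e^{-r\alpha}}{\alpha}\,e^{-\alpha}d\alpha=\ln(1+r)\ .
\end{equation}
The inequality is a rearrangement, valid because $(1-e^{-r\alpha})/\alpha$ decreases.
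The contribution of the cell to the summed error is therefore at most
\begin{equation}
4\bar w^2PI\le\frac{4}{h^2}\left[2D(r)+\ln^2(1+r)\right]\bar w^2P\ .
\label{eq:cell}
\end{equation}
The optical depth has dropped out.
The reason is that a daughter born deep inside the line does rescatter almost at once.
Only the two edges, each of width $O(w)$, cause a delay.

It remains to show that $P$ does not grow with the coupling.
Let $q$ bound $\sum_iQ_i^{(n)}$ for $x\ge x_0$, so that $\sum_i\psi_i\le q\Lambda$ with $\Lambda=\ln(1+z_s)$.
From a point $\xi$, follow the trajectory backwards until $\xi$ has increased by one or the top of the cell is reached.
Call this increase $d$.
On this stretch, Eqs.~(\ref{eq:kbound}) and (\ref{eq:cheeger}) give $k_i\ge k_0\equiv\bar\tau\varphi(\xi)/e$.
Separating the neutrinos emitted before and during the stretch, we have $\psi_i\le q(\Lambda e^{-k_0d}+\bar we^Y/k_0)$.
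This also holds if the stretch reaches $z_s$, since nothing is emitted earlier. Thus
\begin{equation}
k_i\psi_i\le e\,r\,q\left(\Lambda\,k_0e^{-k_0d}+\bar w\,e^Y\right).
\end{equation}
We integrate this over the cell at fixed time, in three parts.
\begin{itemize}
\item The second term gives a constant, since the cell has length at most $2\sinh Y/w$ in $\xi$, and $\bar w/w$ is bounded by $1+z_s$ times a mass ratio.
\item Where $d=1$, Eq.~(\ref{eq:cheeger}) gives $\int k_0e^{-k_0}d\xi\le2/h$.
\item Where $d<1$, we have $d=e^{-y}(1-e^{-2(y_{\rm top}-y)})/2w\ge c\,(\xi_{\rm top}-\xi)$. Here $\xi_{\rm top}$ is the top of the cell at the same time, and $c>0$ depends only on $Y$. This strip has length at most $1/c$, so $k_0$ varies in it by at most a factor $e^{1/c}$. Hence $\int k_0e^{-k_0d}d\xi\le e^{1/c}/c$.
\end{itemize}
The left side of Eq.~(\ref{eq:P}) is thus bounded by a constant times $q$.
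It is also bounded by $r\bar\tau G(\xi)\,q\Lambda$.
Since $\min(1,v)\le(1-e^{-v})/(1-e^{-1})$, it follows that $P\le{\rm const}\times q$.
Moreover $J^{(n)}\le2P$, because $e^{-y}/\cosh y\le2$, so the source of the next cell is bounded by $q+4P$.
Applying this to the three cells in turn, and summing Eq.~(\ref{eq:cell}), proves Eq.~(\ref{eq:boundB}).

We have not optimized $K$, and for a given model Eq.~(\ref{eq:boundA}) is the tighter bound.
As an indication of size, take $r=1$ and $\bar\tau\to\infty$.
Then $\varphi/G\to1$ at the upper edge, and likewise at the lower edge, so $I\to\pi^2/3$ and the left side of Eq.~(\ref{eq:cell}) becomes $13\,\bar w^2P$.
With $T_\nu(0)=1.68\times10^{-4}$\,eV and $m_j=8.6$\,meV, $13w^2$ is $0.5\%$ at $z=0$ and $2\%$ at $z=1$.

\section{Neutrino masses and source distances}

\subsection{Saturated line}

Let us now see what the spectrum tells us when an isolated line is opaque to all three states.
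At large $\xi$ we have $G(\xi)\simeq(\xi+2)e^{-\xi}/3\zeta(3)$.
A line of optical depth $\tau\gg1$ is therefore opaque between
\begin{equation}
E_\pm=E_je^{\pm\Delta/2}\ ,\qquad\sinh\frac{\Delta}{2}=\frac{T_\nu}{m_j}\,\xi_b\ ,\qquad\tau\,G(\xi_b)=1\ ,
\label{eq:edges}
\end{equation}
where $\xi_b\simeq\ln\tau+\ln\ln\tau$ up to a constant.
Eq.~(\ref{eq:edges}) is an estimate, since the edges are smeared over $O(w)$ in $\ln E$.
As an example, take $M_s=5$\,MeV, $|g_{ij}|=3.3\times10^{-3}$ and $m_j=8.6$\,meV.
Today $\tau\simeq400$, $\xi_b\simeq6.9$ and $\Delta\simeq0.27$.
At $z=1$, with $\Omega_m=0.315$, these become $\tau\simeq1800$, $\xi_b\simeq8.6$ and $\Delta\simeq0.66$.

The two edges today give
\begin{equation}
\frac{M_s^2}{2m_j}\simeq\sqrt{E_+E_-}\ ,\qquad m_j\simeq\frac{2\sqrt{E_+E_-}}{E_+-E_-}\,\xi_bT_\nu\ .
\label{eq:mass}
\end{equation}
The second relation was given in Ref.~\cite{Ge} for a relic of fixed momentum, with the thermal average $3.15\,T_\nu$ suggested for that momentum.
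For a saturated line the relevant momentum is $\xi_bT_\nu$, which is larger by a factor 2.2 in our example.
The numerical fit of Ref.~\cite{Ge} averages over the relic distribution and is not affected by this remark.

If we idealize the line as a perfectly opaque band $x_-(\ell)<x<x_+(\ell)$, with both edges increasing in $\ell$, the transport can be solved exactly.
At any time, $\rho=0$ inside the band and $\rho=\rho^0$ above it.
Below the band nothing is absorbed again, so $A$ keeps the value it had at the lower edge.
Eq.~(\ref{eq:observable}) then gives, for the value of $A$ today,
\begin{equation}
A\big(x_-(\ell)\big)=\rho^0(x_-,\ell)+2\int_{x_-}^{x_+}dx'\,\rho^0(x',\ell)\ .
\label{eq:band}
\end{equation}
Consider power-law sources, $\rho^0=\rho_*(E)F(z)$ with $\rho_*\propto E^{2-\gamma_\nu}$.
Here $F(z)$ is the fraction of the unabsorbed flux emitted beyond $z$.
Eq.~(\ref{eq:band}) can be inverted:
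\begin{equation}
F(z)=\frac{A(E)}{\rho_*(E)}\left[1+2\,\frac{1-e^{-(\gamma_\nu-2)\Delta(z)}}{\gamma_\nu-2}\right]^{-1},\qquad E=\frac{E_-(z)}{1+z}\ .
\label{eq:tomography}
\end{equation}
With $A$ taken from the data through Eq.~(\ref{eq:observable}), this gives the redshift distribution of the sources without assuming a model for their evolution.
For $\gamma_\nu=2$ the bracket is $1+2\Delta$, whereas relics at rest would give one.
In our example it is 1.5 at $z=0$ and 2.3 at $z=1$.
The term missed by the cold solution is thus of order $w\ln\tau$, and it is not small.

Regeneration also limits how deep a gap can be.
{\it Let $\gamma_\nu=2$, and let the rate vanish outside a fixed band of width $\Delta$ in the logarithm of the physical energy.
For any coupling and any source distribution, the transmission averaged over a window of width $W\ge\Delta$ in $\ln E$ satisfies}
\begin{equation}
\left\langle\frac{\rho}{\rho_*}\right\rangle\ge1-\frac{1}{W}\left[\Delta+\frac{1-e^{-2(W-\Delta)}}{2}\right].
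\label{eq:floor}
\end{equation}
To show this, keep only the emission inside the window $(x_2-W,x_2)$, since the rest can only add flux.
The energy lost from the window is then $C(x_2-W)$.
By the monotonicity shown in Sec.~2, it is largest for an opaque band.
In that case Eq.~(\ref{eq:band}) gives $A\le\rho_*[1+2\min(\Delta,x_2-x)]$, and the same holds inside today's band.
Integrating $-\partial_xC+2C=A$ from $C(x_2)=0$ gives Eq.~(\ref{eq:floor}).
Equality holds for an opaque band, a window that ends at its upper edge, and sources beyond $1+z=e^W$.

For the window from 500\,TeV to 1\,PeV, at least $46\%$ of the flux survives if $\Delta\to0$, and at least $20\%$ if $\Delta=0.27$.
Attenuation with redshift but without regeneration would leave no flux in the same configuration.
A nearly empty octave therefore requires several lines, or one line whose own width is comparable to the octave.

\subsection{Nearby sources}

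For a Galactic source, also considered in Ref.~\cite{IK}, the expansion can be ignored and no approximation is needed.
Eq.~(\ref{eq:transport}) then holds with the distance $L$ in place of $\ell$, with $\Gamma_i=\sum_j\Gamma_{ij}$ in place of $\kappa_i$, and with the initial spectrum $\rho_i^0(x)$.
We denote the Laplace transform in $L$ by a bar, and its variable by $\mu$.
We have $\bar\rho_i=(\rho_i^0+2b_i\bar J)/(\mu+\Gamma_i)$.
Inserting this into $(-\partial_x+2)\bar J=\sum_i\Gamma_i\bar\rho_i$ gives
\begin{equation}
\bar J(x)=\int_x^\infty dx'\sum_k\frac{\Gamma_k\rho_k^0}{\mu+\Gamma_k}(x')\,
\exp\left[-2\int_x^{x'}du\sum_i\frac{b_i\,\mu}{\mu+\Gamma_i(u)}\right].
\end{equation}
This is the classical hydrogen solution~\cite{Bethe,WW} adapted to three neutrinos, and it holds for any profile.

\section{Summary and Discussion}

In this paper, we have derived the shape of the C$\nu$B absorption line with thermal motion, redshift and repeated regeneration for three neutrinos.
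The closed form comes with a pointwise error bound for any profile.
For the diffuse flux and non-relativistic relics, the error is of second order in $T_\nu/m_\nu$ however opaque the line is.
This extends the analytic solution of Ref.~\cite{CHK} beyond relics at rest.

We have also made the information contained in the line explicit.
The quantity $A(E)$ grows monotonically with the coupling and with the source distances.
For a saturated line, the edges give $M_s$ and $m_\nu$ through Eq.~(\ref{eq:mass}), and the trough gives the source distribution through Eq.~(\ref{eq:tomography}).
These two relations treat the edges as sharp.
Using them also requires an energy resolution better than $\Delta$, and a value of $\xi_b$, which depends logarithmically on the coupling.
A precision analysis should use Eqs.~(\ref{eq:psi})--(\ref{eq:Qnext}).

The uniform bound (B) does not cover a relativistic relic or a single source at one redshift, for which we have only the bound (A).
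Vector resonances and non-resonant channels have different decay spectra and lie outside Eq.~(\ref{eq:transport}).
We have not fitted the IceCube data or compared with numerical codes, and the laboratory and cosmological limits on the scalar have to be imposed separately.

\end{document}
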